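\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Stable Ulrich Bundles on Veronese Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 3$ we prove that there is a number $R(n)$ with the following property: for all $d\geq 2$ and $r\geq R(n)$, the $d$-th Veronese embedding of $\PP^n$ carries a stable Ulrich bundle of rank $r$ if and only if the Hilbert polynomial of such a bundle is integer-valued. The bound does not depend on $d$.
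\end{abstract}

\maketitle

\section{Introduction}
We write $(\PP^n,dH)$ for projective space polarized by $\OO_{\PP^n}(d)$, and we use the following form of the Ulrich condition \cite{ESW}.

\begin{definition}
A nonzero vector bundle $\cE$ on $\PP^n$ is \emph{Ulrich} on $(\PP^n,dH)$ if $H^q(\cE(-jd))=0$ for all $q$ and all $1\leq j\leq n$.
\end{definition}

Every Ulrich bundle is an iterated extension of stable ones, which leads to the following question.

\begin{center}
\textit{Which integers are ranks of stable Ulrich bundles on $(\PP^n,dH)$?}
\end{center}

\begin{definition}
We denote by $\rho=\rho(n,d)$ the largest divisor of $n!$ all of whose prime factors divide $d$.
\end{definition}

The Hilbert polynomial forces every rank to be divisible by $\rho$ (\cite[Corollary 5.3]{ESW}). For $n=2$ and $d\geq3$, Coskun and Genc \cite[Theorems 6.1 and 6.2]{CG} obtained stable Ulrich bundles of all ranks $r\geq 2$ divisible by $\rho$. For odd $d$ they assumed the existence of a bundle of rank 3, which was then established by Costa and Mir\'o-Roig \cite{CMR}. For $n=3$, Faenzi and Pretti \cite{FP} showed that all multiples $r\geq2$ of $\rho$ are ranks of Ulrich bundles; their statement does not include stability. For $n\geq4$ and $d\geq 2$, ranks $r\leq3$ are impossible by the work of Lopez and Raychaudhury \cite{LR}, so some lower bound on $r$ is unavoidable. In arbitrary dimension there are Ulrich bundles of rank $d^{\binom n2}$ (\cite[Corollary 5.7]{ESW}) and of rank $n!$ (\cite[Theorem 6.1]{ES}, \cite{Bea}). Their direct sums realize all large multiples of $\rho$. But these sums are not stable, and the point from which they do so can grow like $d^{\binom n2}$.

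In this work we answer the question in every dimension, outside a range of ranks that is bounded independently of the polarization. Our main result, Theorem \ref{thm:main}, is the following.

\begin{quote}
\textit{For every $n\geq3$ there is an integer $R(n)$ such that, for all $d\geq2$ and all $r\geq R(n)$, there is a stable Ulrich bundle of rank $r$ on $(\PP^n,dH)$ if and only if $\rho(n,d)$ divides $r$.}
\end{quote}

When every prime $p\leq n$ divides $d$, we obtain the complete list of ranks (Corollary \ref{cor:complete}). For other $d$ we do not determine the ranks below $R(n)$, and we do not compute $R(n)$.

We begin with a criterion for a cycle of extensions to deform to a stable bundle. The idea of deforming extensions comes from Casanellas and Hartshorne \cite{CH}. We have no control over obstructions in higher dimension, so we replace their dimension count by an argument with lattices, in the spirit of Ribet's lemma \cite{Rib}. Applied to the two known bundles above, the criterion proves the theorem with a bound that depends on $d$.

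To remove this dependence we need new bundles for large $d$. They are direct images of kernels of general matrices on Bott towers whose polytopes are close to boxes. The main point is a maximal rank theorem for these matrices. Results of this kind for global sections were proved by Coskun, Huizenga and Smith \cite{CHS}. Here we must treat intermediate cohomology, using matrices whose size does not grow with $d$. We then glue the bundles coming from two polarizations of coprime degrees.

\subsection{Conventions}
The base field $\Bbbk$ is algebraically closed of characteristic 0, and $d\geq2$. A subbundle, quotient or subquotient of an Ulrich bundle is always understood to be Ulrich or zero. An Ulrich bundle is \emph{uniserial} if its subbundles form a chain. Its stable subbundle is then its \emph{socle}, and its stable quotient is its \emph{top}.

\section{Preliminaries}
By \cite[Theorem 5.1]{ESW}, an Ulrich bundle $\cE$ of rank $r$ on $(\PP^n,dH)$ satisfies
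\begin{equation}\label{eq:hilbert}
\chi(\cE(t))=\frac{r}{n!}\prod_{j=1}^n(t+jd),
\end{equation}
and the cohomology of $\cE(t)$ is concentrated in degree $\#\{1\leq j\leq n: t+jd<0\}$. The polynomial \eqref{eq:hilbert} is integer-valued if and only if $\rho\mid r$. Indeed, for a prime $p\mid d$ the product is prime to $p$ at $t=1$. For $p\nmid d$ the polynomial equals $rd^n\binom{t/d+n}{n}$, which is $p$-integral on $\mathbb Z$.

Ulrich bundles are semistable, and an Ulrich bundle is stable exactly when it has no nonzero proper Ulrich subbundle (\cite[Theorem 2.9]{CH}). The following description is the usual one by modules over a generalized Clifford algebra.

\begin{lemma}\label{lem:modules}
\leavevmode
\begin{enumerate}
\item If $C$ is a bounded complex of coherent sheaves on $\PP^n$ with $R\Gamma(C(-jd))=0$ for $1\leq j\leq n$, then its cohomology sheaves are Ulrich or zero.
\item There is a $\Bbbk$-algebra $\Lambda$ such that $H^0$ is an exact, fully faithful functor from Ulrich bundles to $\Lambda$-modules, under which subbundles correspond to submodules. This holds also in families.
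\item A morphism of Ulrich bundles is determined by its value at one point. The subbundles of an Ulrich bundle of rank $r$ form a variety of dimension at most $r^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu:\PP^n\to\PP^n$ be a finite map given by forms of degree $d$. By Beilinson's theorem, $\nu_*C$ is a direct sum of shifts of trivial bundles. This proves (1). An Ulrich bundle is thus a $\nu_*\OO$-module structure on a trivial bundle $V\otimes\OO$. Such a structure is given by an element of $H^0((\nu_*\OO)^\vee)\otimes\operatorname{End}V$, that is, by finitely many endomorphisms of $V$. Taking for $\Lambda$ a free algebra gives (2). In particular, morphisms have constant rank. Applied to the map from one subbundle to the quotient by another, this shows that a subbundle is determined by one fibre, and (3) follows.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $n\geq3$, let $\cF,\cG$ be Ulrich of ranks at most $r$, and let $e\geq0$. The spaces of sections of $\cF^\vee\otimes\cG(e)$ on $\PP^n$ and on a general hyperplane have dimension at most $r^2\binom{2r+e+n}{n}$.
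\end{lemma}
\begin{proof}
Both bundles are semistable of the same slope. By the Grauert--M\"ulich--Spindler theorem (\cite[Chapter II, \S2.1]{OSS}), consecutive degrees in their splitting on a general line differ by at most 1. So the summands of $\cF^\vee\otimes\cG(e)$ on a general line have degree at most $2r+e$. A section that vanishes to higher order at a general point is therefore zero.
\end{proof}

\section{Cycles Of Extensions}
\begin{definition}
Let $\cE,\cE'$ be Ulrich. A class in $\Ext^1(\cE,\cE')$ is \emph{strong} if its image in $\Ext^1(\cF,\cG)$ is nonzero for every nonzero subbundle $\cF$ of $\cE$ and every nonzero quotient $\cG$ of $\cE'$.
\end{definition}

In an extension of $\cE$ by $\cE'$ with strong class, a subbundle $\mathcal N$ that is not contained in $\cE'$ must contain $\cE'$. Indeed, $\mathcal N$ splits the induced extension of its image in $\cE$ by $\cE'/(\mathcal N\cap\cE')$. In particular, a strong extension of uniserial bundles is uniserial.

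Let $m\geq2$. For $i\in\mathbb Z/m$, let $\cE_i$ be an Ulrich bundle presented as the cone of a morphism $\varphi_i:P_i\to R_i$ in $D^b(\PP^n)$. A \emph{link} is a morphism $\eta_i:P_i\to R_{i+1}$. Its \emph{class} is the composition
\[
\cE_i\to P_i[1]\to R_{i+1}[1]\to\cE_{i+1}[1].
\]
Represent all these morphisms by maps of complexes, and let $\cW(\tau)$ be the cone of
\[
\textstyle\sum_i\varphi_i+\eta_1+\dots+\eta_{m-1}+\tau\eta_m:\ \bigoplus P_i\to\bigoplus R_i.
\]
Then $\cW=\cW(0)$ is an Ulrich bundle with a filtration $\cW=\cW_1\supset\dots\supset\cW_{m+1}=0$ such that $\cW_i/\cW_{i+1}=\cE_i$.

\begin{proposition}\label{prop:cycle}
Suppose that all the links have strong classes. Then every subbundle of $\cW$ lies between two consecutive terms of the filtration. Moreover, one of the following holds:
\begin{enumerate}
\item $\cW(\tau)$ is a stable Ulrich bundle for general $\tau\in\Bbbk$;
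\item there are $e\geq2$ and an endomorphism $\varpi$ of $\cW$ with $\rk\varpi^j=(1-j/e)\rk\cW$ for $0\leq j\leq e$.
\end{enumerate}
\end{proposition}
\begin{proof}
Work over $\Bbbk[[\tau]]$. Move the coefficient $\tau$ from $\eta_m$ to $\eta_{p-1}$. The resulting cone has an Ulrich special fibre, so it is a family of Ulrich bundles. Let $L_p$ be its module of sections. Multiplying $P_p$ and $R_p$ by $\tau$ defines an inclusion $L_{p+1}\subset L_p$ with quotient $H^0(\cE_p)$. We obtain a chain $(L_p)_{p\in\mathbb Z}$ of $\Lambda$-stable lattices in one vector space $V$ over $\Bbbk((\tau))$, with $L_{p+m}=\tau L_p$. The quotient $L_1/\tau L_1$ corresponds to $\cW$. Up to sign, $L_p/L_{p+2}$ is the extension given by the class of $\eta_p$.

Let $N$ be a nonzero submodule of one of these lattices, and let $p$ be maximal with $N\subset L_p$. Since the classes are strong, induction shows that $N\cap L_q$ surjects onto $L_q/L_{q+1}$ for every $q>p$. Nakayama's lemma gives $L_{p+1}\subset N\subset L_p$. This proves the first assertion, and shows that $V$ is a simple module.

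Finite extensions of $\Bbbk((\tau))$ have trivial Brauer group. So the endomorphism algebra of $V$ is a field $\Bbbk((\varpi))$ with $\varpi^e=\tau$. If $e=1$, then $V$ is absolutely simple, and (1) follows by openness of stability. Suppose that $e\geq2$. The lattice $\varpi L_1$ is comparable with $L_1$ by the previous paragraph. Since $\det\varpi$ has positive valuation, $\varpi L_1\subset L_1$. Thus $L_1$ is free over $\Bbbk[[\varpi]]$, and reduction modulo $\tau$ gives (2).
\end{proof}

\begin{corollary}\label{cor:word}
Suppose in addition that the $\cE_i$ are uniserial. List the stable factors of $\cE_1,\dots,\cE_m$ in order, each from top to socle. If this word is not a power of a shorter word, then there is a stable Ulrich bundle of rank $\sum\rk\cE_i$.
\end{corollary}
\begin{proof}
The bundle $\cW$ is uniserial. In case (2) the quotients $\varpi^j\cW/\varpi^{j+1}\cW$, $0\leq j<e$, are all isomorphic, so the word is an $e$-th power.
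\end{proof}

\section{The Case Of A Fixed Degree}
In this section we regard $\PP^k$ as the space of binary forms of degree $k$. Let $\mu:\PP^{k-1}\times\PP^1\to\PP^k$ be multiplication; it has degree $k$, and $\mu^*\OO(1)=\OO(1,1)$. For $c\in\PP^1$, let $\Pi_c=\mu(\PP^{k-1}\times\{c\})$. This is a hyperplane, with equation $\ell_c$. We write $\cT_c$ for a sheaf $\cT$ on $\PP^{k-1}$ transported to $\Pi_c$. For $x\in\PP^{k-1}$, let $\Gamma_x$ be the line $\mu(\{x\}\times\PP^1)$.

If $\cT$ is Ulrich on $(\PP^{k-1},dH)$, the K\"unneth formula shows that
\[
\Phi(\cT)=\mu_*\bigl(\cT\boxtimes\OO(kd-1)\bigr)
\]
is Ulrich on $(\PP^k,dH)$, of rank $k\rk\cT$. This is the inductive form of the construction in \cite{ES,Bea}. The functor $\Phi$ is exact, and restriction to a fibre gives surjections $q_c:\Phi(\cT)\to\cT_c$.

\begin{lemma}\label{lem:phi}
If $\cT$ is uniserial, every subbundle of $\Phi(\cT)$ is $\Phi(\cT')$ for a subbundle $\cT'\subset\cT$. In particular, $\Phi$ preserves uniserial bundles and stable bundles.
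\end{lemma}
\begin{proof}
Let $\cF\subset\Phi(\cT)$ be a nonzero subbundle. The map $\cF\to\cT_c$ factors through $\cF|_D$ for a divisor $D\supset\Pi_c$ of degree $d$. Both $\cF|_D$ and $\cT_c$ have trivial direct images under a finite map $D\to\PP^{k-1}$ given by forms of degree $d$. Hence so does the image, which is therefore a subbundle of $\cT$. Some subbundle $\cT'$ occurs as this image for infinitely many $c$, and then $\cF\subset\Phi(\cT')$.

Choose $d-1$ such points $c_i$ and put $D'=\bigcup\Pi_{c_i}$ and $t=-(k-1)d-1$. The maps
\[
H^{k-1}(\cF(t))\to H^{k-1}(\cF|_{D'}(t))\to H^{k-1}(\cT'(t))^{d-1}
\]
are surjective. For the first, this is because $H^k(\cF(-kd))=0$. For the second, it is because $\cF|_{D'}\to\bigoplus\cT'_{c_i}$ is generically surjective on each component. Comparing dimensions by \eqref{eq:hilbert} gives $\rk\cF\geq k\rk\cT'$. So $\cF=\Phi(\cT')$.
\end{proof}

Put $\cU_1=\OO(d-1)$ and $\cU_k=\Phi(\cU_{k-1})$. This is a stable Ulrich bundle of rank $k!$. Let $\cS_k$ be the Schur functor of $\mathcal Q=T_{\PP^k}(-1)$ for the partition $\lambda=(d-1)(k,k-1,\dots,1)$. It is Ulrich of rank $d^{\binom k2}$ by \cite[Corollary 5.7]{ESW}, and it is stable because it is irreducible homogeneous \cite{Ume}.

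By Serre duality, $\cE^*=\cE^\vee((k+1)(d-1))$ is Ulrich whenever $\cE$ is. We have $\cS_k^*\cong\cS_k$. We also have $\cU_k^*\cong\cU_k$, by duality for the symmetric map $(\PP^1)^k\to\PP^k$, whose relative dualizing sheaf is $\OO(k-1,\dots,k-1)$.

\begin{definition}
Let $\cE$ and $\cT$ be Ulrich on $\PP^k$ and $\PP^{k-1}$. A map $\cE\to\cT_c$ is an \emph{exit} if, for general $x$, the fibre of $\cT$ at $x$ is spanned by the values at $xc$ of maps $\OO(k(d-1))\to\cE|_{\Gamma_x}$. A map $\cT_c(d-1)\to\cE|_{\Pi_c}$ is an \emph{entrance} if, for general $x$, every nonzero vector in that fibre has nonzero image under some map $\cE|_{\Gamma_x}\to\OO(d-1)$.
\end{definition}

\begin{lemma}\label{lem:exits}
The maps $q_c$ are exits. Along every $\Pi_c$, the bundle $\cU_k$ has an exit and an entrance with $\cT=\cU_{k-1}$, and $\cS_k$ has an exit and an entrance with $\cT=\cS_{k-1}$.
\end{lemma}
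\begin{proof}
For general $x$, the curve $\mu^{-1}(\Gamma_x)$ contains $\{x\}\times\PP^1$. Its other components meet this one transversally at the $k-1$ factors of $x$. The sections supported on $\{x\}\times\PP^1$ form a subsheaf $\OO(kd-1-(k-1))^{\rk\cT}$ of $\Phi(\cT)|_{\Gamma_x}$, which maps isomorphically to the fibre of $\cT$ at $c$. So $q_c$ is an exit.

We have $\mathcal Q|_{\Pi_c}=\mathcal Q_{\Pi_c}\oplus\OO$. By the branching rule, $\cS_k|_{\Pi_c}$ has the quotient $\cS_{k-1}$, on which the summand $\OO$ has the largest possible weight $\lambda_1=k(d-1)$. On $\Gamma_x$ we can split $\mathcal Q$ as $\OO^{k-1}\oplus\OO(1)$ with the first summand equal to $\mathcal Q_{\Pi_c}$ at $xc$. This quotient is then the fibre of the part of $\cS_k|_{\Gamma_x}$ of degree $k(d-1)$, so it is an exit.

Finally, the duality $\cE\mapsto\cE^*$ turns exits into entrances.
\end{proof}

\begin{lemma}\label{lem:nonzero}
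Suppose that $(k-1)(d-1)\geq2$. Given an exit $\cE\to\cT_c$, an entrance $\cT'_c(d-1)\to\cE'|_{\Pi_c}$, and a nonzero map $\cT\to\cT'(d)$, the class
\[
\cE\to\cT_c\to\cT'_c(d)\to\cE'(1)|_{\Pi_c}\to\cE'[1]
\]
is nonzero.
\end{lemma}
\begin{proof}
Otherwise the map to $\cE'(1)|_{\Pi_c}$ lifts to $\cE'(1)$. Restricting the lift to a general $\Gamma_x$ produces a nonzero map $\OO(k(d-1))\to\OO(d)$. But $k(d-1)>d$.
\end{proof}

The next lemma connects the two bundles. Fix $c_0\in\PP^1$.

\begin{lemma}\label{lem:bridge}
For $k\geq3$ there is a uniserial Ulrich bundle $\cV_k$ of length at most $k$, with top $\cU_k$ and socle $\cS_k$, together with maps $\cU_k(-1)\to\cV_k\to\cS_k(1)$. The induced maps $\cU_k(-1)\to\cU_k$ and $\cS_k\to\cS_k(1)$ are multiplication by $\ell_{c_0}$.
\end{lemma}
\begin{proof}
For $d\geq3$, start from $\cV_1=\cU_1=\cS_1$. For $d=2$, start from $\cV_2=\cU_2\cong\cS_2$; there is only one Ulrich bundle of rank 2 on $(\PP^2,2H)$ by \cite[Theorem 5.2]{CG}. In both cases take $\ell_{c_0}$ for the two maps.

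Given $\cV_{k-1}$, pull back $0\to\cS_k\to\cS_k(1)\to\cS_k(1)|_{\Pi_{c_0}}\to0$ along
\[
\Phi(\cV_{k-1})\to(\cV_{k-1})_{c_0}\to\cS_{k-1}(1)_{c_0}\to\cS_{k-1}(d)_{c_0}\to\cS_k(1)|_{\Pi_{c_0}}.
\]
Here the third map is a nonzero form of degree $d-1$, and the last is the entrance. We get an extension $\cV_k$ of $\Phi(\cV_{k-1})$ by $\cS_k$, with the required map to $\cS_k(1)$. By Lemma \ref{lem:nonzero} it does not split over the socle $\Phi(\cS_{k-1})$, so it is uniserial. It does split over $\ker q_{c_0}$. Hence there is a map
\[
\cU_k(-1)=\mu_*\bigl(\cU_{k-1}(-1)\boxtimes\OO(kd-2)\bigr)\to\mu_*\bigl(\cV_{k-1}\boxtimes\OO(kd-2)\bigr)=\ker q_{c_0}\to\cV_k.
\]
It induces $\ell_{c_0}$ on $\cU_k$, because $\mu^*\ell_{c_0}=\ell_{c_0}\boxtimes\ell_{c_0}$.
\end{proof}

\begin{theorem}\label{thm:fixed}
Let $n\geq3$ and $d\geq2$. Every sufficiently large multiple of $\rho(n,d)$ is the rank of a stable Ulrich bundle on $(\PP^n,dH)$.
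\end{theorem}
\begin{proof}
We drop the index $n$. The bundle $\cV^*$ has top $\cS$, socle $\cU$, and maps $\cS(-1)\to\cV^*\to\cU(1)$ as in Lemma \ref{lem:bridge}. For $a\geq1$ and $b\geq n$, consider the cyclic sequence
\[
(\cE_i)=(\underbrace{\cU,\dots,\cU}_{a},\cV,\underbrace{\cS,\dots,\cS}_{b},\cV^*).
\]
The socle of $\cE_i$ is the top of $\cE_{i+1}$. Call this bundle $\mathcal Y$; it is $\cU$ or $\cS$. Choose distinct points $c_i\neq c_0$, and present $\cE_i$ as the cone of $\cE_i|_{\Pi_{c_i}}[-1]\to\cE_i(-1)$.

Let $\epsilon_i=1$ if $\cE_i$ is $\cV$ or $\cV^*$, and $\epsilon_i=0$ otherwise. Then $\epsilon_i+\epsilon_{i+1}\leq1\leq d-1$. On $\Pi_{c_i}$ we can therefore compose
\[
\cE_i\to\mathcal Y(\epsilon_i)\to\cT(\epsilon_i)\to\cT(d-1-\epsilon_{i+1})\to\mathcal Y(-\epsilon_{i+1})\to\cE_{i+1},
\]
where the three middle arrows are the exit, a nonzero form, and the entrance. Following this by $\cE_{i+1}|_{\Pi_{c_i}}\to\cE_{i+1}(-1)[1]$ gives a link.

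Its class induces an element of $\Ext^1(\mathcal Y,\mathcal Y)$ between the socle of $\cE_i$ and the top of $\cE_{i+1}$. This element is of the kind in Lemma \ref{lem:nonzero}, for a form of degree $d$ on $\Pi_{c_i}$. The form is nonzero, because $\ell_{c_0}$ and $\ell_{c_{i+1}}$ do not vanish on $\Pi_{c_i}$. So the class is strong.

Every prime occurs in $n!$ with exponent at most $n-1<\binom n2$. Hence $\gcd(n!,d^{\binom n2})=\rho$, and $n!\neq d^{\binom n2}$, so that $\cU\not\cong\cS$. Read cyclically, the word of stable factors has exactly one maximal run of at least $n$ letters $\cS$, so it is not a proper power. Corollary \ref{cor:word} gives a stable Ulrich bundle of rank $a\,n!+b\,d^{\binom n2}+2\rk\cV$. Since $\rho$ divides $\rk\cV$, these numbers include all large multiples of $\rho$.
\end{proof}

\section{Maximal Rank On Bott Towers}
Fix integers $c_{il}\geq0$ for $1\leq l<i\leq n$. Grade $\Bbbk[x_1,y_1,\dots,x_n,y_n]$ by $\mathbb Z^n$ so that $x^py^q$ has degree $z$ when
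\[
p_i+q_i=\lambda_i(z,p):=z_i+\sum_{l<i}c_{il}p_l\qquad(1\leq i\leq n).
\]
The quotient $X=(\mathbb A^2\setminus0)^n/\mathbb G_m^n$ is an iterated $\PP^1$-bundle, called a Bott tower. The line bundle $\OO(z)$ is ample if all $z_i>0$, and globally generated if all $z_i\geq0$. The divisor $Z=\{x_n=0\}$ is a fibre of $(x_n:y_n):X\to\PP^1$, and it is the tower with indices $1,\dots,n-1$.

We fix a polarization $\OO_X(1)=\OO(h)$ with all $h_i>0$. We call $(X,h)$ \emph{$\varepsilon$-straight} if $c_{il}h_l\leq\varepsilon h_i$ for all $l<i$. We say that $\OO(z)$ is \emph{near} $\xi\in\mathbb R^n$ if $|z_i/(dh_i)-\xi_i|\leq\varepsilon$ for all $i$. Throughout this section $(X,h)$ is $\varepsilon$-straight, $d\geq1/\varepsilon$, and $\varepsilon$ is small in terms of the real vectors under discussion.

The total cohomology $H^*(\OO(z))$ is the part of degree $z$ of the tensor product of $n$ copies of $H^*(\mathbb A^2\setminus0,\OO)$. It has a basis of Laurent monomials in which, for each $i$, either $p_i,q_i\geq0$ or $p_i,q_i\leq-1$. Suppose that $L=\OO(z)$ is near a vector $\xi$ with nonzero coordinates. By induction on $i$, these monomials satisfy $\lambda_i=dh_i(\xi_i+O(\varepsilon))$. So the cohomology lies in the single degree $\#\{i:\xi_i<0\}$, and it has the basis
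\[
\Omega(L)=\{p\in\mathbb Z^n:\ 0\leq p_i\leq\lambda_i\text{ if }\xi_i>0,\quad\lambda_i<p_i<0\text{ if }\xi_i<0\}.
\]
A monomial $s$ of $\Hom(L,N)$ sends $p$ to $p+s$ if $p+s\in\Omega(N)$, and to zero otherwise.

Number the integers in the range of $p_i$ from $0$, starting at the end closest to the origin. Dividing the number of $p_i$ by the length of the range gives the \emph{position} $\bar p\in[0,1)^n$ of $p$. It satisfies
\begin{equation}\label{eq:position}
p_i/(dh_i)=\xi_i\bar p_i+O(\varepsilon).
\end{equation}

\begin{definition}
A triple $(\xi,\omega,\zeta)$ of vectors in $\mathbb R^n$ is \emph{admissible} if $\xi_i<\omega_i<\zeta_i$, $\zeta_i\neq0$ and $\frac12<\xi_i/\zeta_i<2$ for all $i$. We put $\kappa=\prod\xi_i/\zeta_i$.
\end{definition}

Fix an admissible triple, and let $L,M,N$ be line bundles near $\xi,\omega,\zeta$. We first distribute the monomials of $L$ over those of $N$, using a bounded number of shifts. The construction is a discrete form of Knothe's triangular rearrangement.

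\begin{lemma}\label{lem:transport}
Divide $[0,1]^n$ into $K^n$ equal cubes. There are $\theta>0$ and $Q$, depending only on $K$ and the triple, with the following property for small $\varepsilon$. There is a set $\Sigma$ of at most $(Q+1)^n$ monomials of $\Hom(L,N)$ such that, for each cube $C$, there are numbers $\pi(p,s)\geq0$, $(p,s)\in\Omega(L)\times\Sigma$, satisfying:
\begin{enumerate}
\item $\sum_s\pi(p,s)=1$ for every $p$;
\item if $\pi(p,s)>0$, then $p+s\in\Omega(N)$, and the positions of $p$ and $p+s$ differ by at most $1/K$ in each coordinate;
\item $\sum_s\pi(p'-s,s)\leq(1-2\theta)\kappa$ for every $p'\in\Omega(N)$ whose position is outside $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Below, $o(1)$ denotes a quantity that is uniformly small when $Q$ is large and $\varepsilon$ is small in terms of $Q$.

\textit{Step 1: one coordinate.} Let $\gamma=\xi_i/\zeta_i$. Consider integer intervals $[0,\alpha)$ and $[0,\beta)$ with $\alpha/\beta=\gamma+o(1)$, and put $\sigma=|\beta-\alpha|$, so that $Q/\sigma=o(1)$. Let $w$ range over a compact family of continuous probability densities on $[0,1]$. Assume that $\gamma w-1$ has the sign of $\gamma-1$ and absolute value less than 1. We construct a random map $[0,\alpha)\to[0,\beta)$.

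Put $g=\lfloor\sigma/Q\rfloor$ if $\gamma<1$, and $g=\lceil\sigma/Q\rceil$ if $\gamma>1$. Cut $[0,\beta)$ into consecutive cells of length $g$, the last one possibly shorter. Give the cell starting at $y$ a weight proportional to $|\gamma w(y/\beta)-1|$, with total weight $Q$. If $\gamma>1$, give a short last cell weight zero instead. Since $(\beta/g)\int|\gamma w-1|=Q(1+o(1))$, the nonzero weights are $|\gamma w(y/\beta)-1|+o(1)<1$.

Lay the weights end to end on $[0,Q)$. Select the cells that meet $u+\mathbb Z$, where $u$ is uniform in $[0,1)$. Exactly $Q$ cells are selected, each with probability equal to its weight.

If $\gamma<1$, list the elements of $[0,\beta)$ in order, omitting the selected cells. If $\gamma>1$, list the cells in order, writing each selected cell twice, but omit the first $Qg-\sigma$ entries of the last repetition. In both cases the list has at least $\alpha$ entries. Send $x\in[0,\alpha)$ to the entry $y$ with index $x$.

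The displacement, which is $y-x$ in the first case and $x-y$ in the second, is one of the numbers $\min(jg,\sigma)$ with $0\leq j\leq Q$. The expected number of preimages of $y$ is at most $\gamma w(y/\beta)+o(1)$. In the second case this also holds on the short cell, since $\gamma w>1$. The number of selected cells before $y$ differs by at most 1 from the sum of the weights before $y$. Hence $x/\alpha=\int_0^{y/\beta}w+o(1)$, and
\[
|x/\alpha-y/\beta|\leq\|w-1\|_\infty+o(1).
\]

\textit{Step 2: all coordinates.} For each $C$, fix a continuous probability density $\chi_C$ supported in $C$. Write
\[
1-3\theta+3\theta\chi_C=\prod_iw_i(y_i\mid y_1,\dots,y_{i-1})
\]
as a product of conditional densities. For small $\theta$, all the $w_i$ satisfy the assumption of Step 1 and are within $1/(2K)$ of 1.

Given $p$, choose $s_1,\dots,s_n$ successively. Once $s_1,\dots,s_{i-1}$ are chosen, the ranges of $p_i$ and of $p_i+s_i$ are determined. Their lengths differ by the number $\sigma$ for which $0\leq s_i\leq\sigma$ is the condition defining the monomials of $\Hom(L,N)$. This $\sigma$ depends only on $s_1,\dots,s_{i-1}$. Apply Step 1 to the two ranges, using $w_i$ conditioned on the first $i-1$ coordinates of the position of $p+s$, and let $s_i$ be the displacement.

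The possible vectors $s$ lie in a set $\Sigma$ of size at most $(Q+1)^n$, independent of $p$ and $C$. Let $\pi(p,s)$ be the probability of $s$. Then (1) and (2) hold. For fixed $p'$, sum first over $s_n$, then over $s_{n-1}$, and so on. This gives $\sum_s\pi(p'-s,s)\leq\kappa\prod_iw_i+o(1)$, with the $w_i$ evaluated at $\bar p'$. Outside $C$ the right side is $(1-3\theta)\kappa+o(1)$, which proves (3).
\end{proof}

We call $u\in H^*(L^a)$ \emph{spread} if the subspace $\Hom(L^a,M)\,u$ of $H^*(M)$ has dimension greater than $\frac12\dim H^*(M)$. The elements that are not spread form a closed cone.

\begin{proposition}\label{prop:spread}
There are $\theta>0$ and $a_1$, depending only on the triple, such that the following holds for small $\varepsilon$. If $a\geq a_1$ and $b\geq(1-\theta)\kappa a$, there is a map $\varphi:L^a\to N^b$ such that every nonzero element of $\ker H^*(\varphi)$ is spread.
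\end{proposition}
\begin{proof}
Take $K$ large, and let $\theta$ and $\Sigma$ be as in Lemma \ref{lem:transport}. For an integer $R$, put $a'=\lceil a/R^{|\Sigma|}\rceil$ and $b'=\lfloor b/(R+1)^{|\Sigma|}\rfloor$. Choosing first $R$ and then $a_1$ large, we get $b'\geq(1-2\theta)\kappa a'$.

We may add copies of $L$ and discard copies of $N$. So we may assume that there are $a'$ copies of $L$ at each point $j\in\{1,\dots,R\}^\Sigma$ and $b'$ copies of $N$ at each $j\in\{1,\dots,R+1\}^\Sigma$. For $s\in\Sigma$, let $e_s$ be the corresponding unit vector. Map each copy of $L$ at $j$ to each copy of $N$ at $j+e_s$ by the monomial $s$ times a general scalar, all scalars being independent. This defines $\varphi$.

Give the monomial $p$ in a copy at $j$ the weight $p-\sum_sj_ss\in\mathbb Z^n$. Then $H^*(\varphi)$ preserves weights. The corresponding torus also preserves the cone of elements that are not spread. By Borel's fixed point theorem, it suffices to treat a nonzero $u\in\ker H^*(\varphi)$ of a single weight.

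Each copy contributes at most one basis vector of this weight. So in this weight the nonzero entries of the matrix of $H^*(\varphi)$ are independent general scalars. The columns in the support of $u$ are linearly dependent. By Hall's marriage theorem they contain a set $S$ whose nonzero entries lie in fewer than $|S|$ rows.

We claim that each cube $C$ is within $1/K$ of the position of some member of $S$. Suppose not. From a member $p$ of $S$ at $j$, send the mass $\pi(p,s)/b'$ to the row $p+s$ in each copy at $j+e_s$. The total mass is $|S|$. It all arrives at positions outside $C$, so each row receives at most $(a'/b')(1-2\theta)\kappa\leq1$. This contradicts the choice of $S$.

Each nonzero component of $u$ is a multiple of a monomial. Let $p''\in\Omega(M)$ have its position in $[\frac1{8n},1-\frac1{8n}]^n$. By the claim, some component $p$ of $u$ has position within $2/K$ of $\bar p''$. Then \eqref{eq:position} gives
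\[
(p''_i-p_i)/(dh_i)=(\omega_i-\xi_i)\bar p''_i+O(1/K+\varepsilon).
\]
For large $K$ and small $\varepsilon$, it follows that $p''-p$ is a monomial of $\Hom(L,M)$. So $p''\in\Hom(L^a,M)u$. Since $(1-\frac1{4n})^n\geq\frac34$, more than half of the elements of $\Omega(M)$ are of this kind.
\end{proof}

We shall need to allow a few other summands.

\begin{corollary}\label{cor:maxrank}
Suppose that $\xi_n>0$. There is a constant $C_0$, depending only on the triple, such that the following holds for small $\varepsilon$. Let
\[
A=L^a\oplus A_1,\qquad B=N^b\oplus B_1,\qquad b=\kappa a,\qquad a\geq C_0(\nu+1).
\]
Here $A_1$ is a sum of at most $\nu$ line bundles near $\omega$, and $B_1$ is a sum of at most $\nu$ sheaves, each a line bundle near $\omega$ or the restriction of one to $Z$. Then a general $\varphi:A\to B$ has these properties:
\begin{enumerate}
\item if $0\neq u\in\ker H^*(\varphi)$, the component of $u$ in $H^*(L^a)$ is spread;
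\item if $0\neq v\in H^*(B)^\vee$ vanishes on the image of $H^*(\varphi)$, the subspace $v\circ\Hom(M,N^b)$ of $H^*(M)^\vee$ has dimension greater than $\frac12\dim H^*(M)$;
\item if $\dim H^*(A)=\dim H^*(B)$, then $H^*(\varphi)$ is an isomorphism.
\end{enumerate}
\end{corollary}
\begin{proof}
Properties (1) and (2) say that a kernel avoids a closed cone. They are open, so it is enough to find one map for each.

Let $M'$ be near $\omega$. Consider the $2^n$ monomials of $\Hom(M',N)$ in which each $s_i$ is one of the two ends of its range. Since $\omega_i/\zeta_i<2$, every element of $\Omega(M')$ survives multiplication by one of them. So they give a map $M'\to N^{2^n}$ that is injective on cohomology. Use $2^n\nu$ copies of $N$ in this way to embed $H^*(A_1)$, and apply Proposition \ref{prop:spread} to $L^a$ and the remaining copies. This gives (1).

Serre duality replaces the triple by the admissible triple $(-\zeta,-\omega,-\xi)$, and $\kappa$ by $1/\kappa$. In particular, there is a map $L^{2^n}\to M'$ that is surjective on cohomology. The map $H^*(M')\to H^*(M'|_Z)$ is also surjective, since $\omega_n>0$ makes multiplication by $x_n$ injective on $H^*(M'(-Z))$. So $2^n\nu$ copies of $L$ suffice to cover $H^*(B_1)$. Applying the dual of Proposition \ref{prop:spread} to the remaining copies gives (2).

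If (3) fails, there are $u$ and $v$ as in (1) and (2). A general $H^*(\varphi)$ has the largest rank in its linear family, so $v(\psi u)=0$ for all $\psi\in\Hom(A,B)$. Taking $\psi$ to factor through $M$, we see that the subspaces in (1) and (2) are orthogonal. Their dimensions make this impossible.
\end{proof}

\section{The Case Of Large Degree}
Let $n\geq3$. The \emph{degree} of $(X,h)$ is $\delta=\OO_X(1)^n$.

\begin{lemma}\label{lem:towers}
For every $\varepsilon>0$ there is a Bott tower $X$ with two $\varepsilon$-straight polarizations $h$ and $h'$, which agree on $Z$ and have coprime degrees greater than 1.
\end{lemma}
\begin{proof}
For integers $b_1,\dots,b_{n-1}\geq1/\varepsilon$, put $h_1=1$, $h_{i+1}=b_ih_i$ and $c_{il}=h_i/h_{l+1}$. Let $\OO(h')=\OO(h)(Z)$, so that only $h_n$ is increased, by 1. Both polarizations are $\varepsilon$-straight.

In the coordinates $\sigma_i=\lambda_i(h,p)$ and $p_n$, the polytope of $h$ is given by
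\[
\sigma_1=1,\qquad b_i\sigma_i\leq\sigma_{i+1}\leq(b_i+1)\sigma_i,\qquad0\leq p_n\leq\sigma_n.
\]
Put $G_k(b)=(b+1)^k-b^k$. Successive integration gives the degrees of $X$ and $Z$:
\[
\delta=\prod_{i<n}G_{n+1-i}(b_i),\qquad\delta_Z=\prod_{i<n}G_{n-i}(b_i).
\]
We have $G_k(b)\equiv1\pmod b$. Also $G_k(b)$ and $G_{k-1}(b)$ are coprime, since $G_k-bG_{k-1}=(b+1)^{k-1}$ and $G_k-(b+1)G_{k-1}=b^{k-1}$. Choose each $b_i$ divisible by $n$ and by all the factors with smaller index in the two products. Then $\delta$ is prime to $n\delta_Z$, and so to $\delta'=\delta+n\delta_Z$.
\end{proof}

We now fix the real data. Let $\zeta_i=i+\frac12$. For an integer $a_0\geq2$, define $\xi$ by
\begin{equation}\label{eq:model}
a_0\prod_i(t+\xi_i)-(a_0-1)\prod_i(t+\zeta_i)=\prod_i(t+i).
\end{equation}
The signs at $t=-i$ and $t=-\zeta_i$ show that we can take $i<\xi_i<\zeta_i$. Fix $a_0$ so large that $\xi_i>\zeta_i-\frac14$, and put $\omega=(\xi+\zeta)/2$.

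Let $1\leq j\leq n$, and subtract $j$ from all coordinates of $(\xi,\omega,\zeta)$. The result is an admissible triple with positive last coordinates and exactly $j-1$ negative coordinates in each vector. By \eqref{eq:model} it has $\kappa=(a_0-1)/a_0$. Fix $\varepsilon$ and $C_0$ so that Corollary \ref{cor:maxrank} applies to these $n$ triples. They depend only on $n$.

\begin{proposition}\label{prop:blocks}
Let $(X,h)$ be sufficiently straight, of degree $\delta>1$, and let $f:X\to\PP^n$ be a finite map with $f^*\OO(1)=\OO_X(1)$. There is an integer $k\geq1$ such that, for all large $d$, there is a surjection $\varphi:A\to B^0\oplus T$ on $X$ with these properties:
\begin{enumerate}
\item $f_*\ker\varphi$ is a stable Ulrich bundle on $(\PP^n,dH)$ of rank $\rho(n,d)\delta^k$;
\item $A$ and $B^0$ are sums of line bundles, and $T$ is a nonzero sum of copies of $M|_Z$ with $M$ near $\omega$;
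\item $A$ has a summand $L$ near $\xi$ such that $\ker\varphi\to L|_Z$ is nonzero.
\end{enumerate}
\end{proposition}
\begin{proof}
\textit{Step 1: the Hilbert polynomial.} For $\alpha\in\mathbb R^n$, let $\delta\,v_\alpha(t)$ be the top self-intersection of the class with coordinates $(\alpha_i+t)h_i$. Write the volume of the polytope as an iterated integral and rescale $p_i$ by $h_i$. This shows that $v_\alpha$ is monic, and that its coefficients are universal polynomials in $\alpha$ and the numbers $c_{il}h_l/h_i$. When the latter vanish, $v_\alpha=\prod(t+\alpha_i)$. The $\xi_i$ are distinct. So if $(X,h)$ is sufficiently straight, the implicit function theorem gives $\tilde\xi$ within $\varepsilon/2$ of $\xi$ such that
\begin{equation}\label{eq:volume}
a_0v_{\tilde\xi}(t)-(a_0-1)v_\zeta(t)=\prod_i(t+i).
\end{equation}
Let $L,M,N$ have the coordinates $\lfloor dh_i\tilde\xi_i\rfloor$, $\lfloor dh_i\omega_i\rfloor$, $\lfloor dh_i\zeta_i\rfloor$. Put
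\[
\nu=(n^22^n+1)\delta^n,\quad r_0=\rho\delta^{k_0},\quad a=a_0r_0,\quad b=(a_0-1)r_0,\quad T=(M|_Z)^{\oplus\delta^n}.
\]
Here $k_0\geq n$ is fixed so that $\delta^{k_0}>\max(C_0(\nu+1),2\nu)$. From now on, implied constants may depend on $X$, $h$ and $k_0$, but not on $d$. Note that $\rho\leq n!$.

Consider the error
\[
\mathrm{Err}(t)=a\chi(L(t))-b\chi(N(t))-\chi(T(t))-\frac{r_0\delta}{n!}\prod_j(t+jd).
\]
It is $\delta^n$ times an integer-valued polynomial. By Riemann--Roch and \eqref{eq:volume}, its degree is less than $n$, and its coefficient of $t^{n-i}$ is $O(d^{i-1})$.

We remove the error by finite differences of $P(t)=\chi(M(t))$, as in the ``easier'' Waring problem. Write $\Delta_mP(t)=P(t+m)-P(t)$. At stage $i=1,\dots,n$, the remaining error has degree at most $n-i$, satisfies the same estimates, and is $\delta^{n+1-i}$ times an integer-valued polynomial. Its coefficient of $t^{n-i}$ is then $\delta^{n+1-i}J/(n-i)!$ for an integer $J=O(d^{i-1})$.

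Expand $|J|$ in base $\lfloor|J|^{1/i}\rfloor+1$. This writes $J$ as a signed sum of at most $i$ products $m_1\cdots m_i$, each at most $|J|$, with all $m_l=o(d)$. The polynomial $\Delta_{m_1}\cdots\Delta_{m_i}P$ has leading term $\delta m_1\cdots m_it^{n-i}/(n-i)!$. For $i'\geq i$, its coefficient of $t^{n-i'}$ is $O(d^{i'-1})$. Subtracting $\delta^{n-i}$ times the corresponding signed sum of these polynomials brings us to the next stage.

In the end, $\mathrm{Err}$ is a signed sum of at most $n^22^n\delta^n$ polynomials $\chi(M(m+t))$ with $m=o(d)$, with equally many signs of each kind. Add the bundles $M(m)$ with negative sign to $L^a$ to form $A$. Add those with positive sign to $N^b$ to form $B^0$, and put $B=B^0\oplus T$. Then $\rk A-\rk B^0=r_0$, and
\[
\chi(A(t))-\chi(B(t))=\frac{r_0\delta}{n!}\prod_j(t+jd).
\]

\textit{Step 2: an Ulrich bundle.} For large $d$, Corollary \ref{cor:maxrank} applies to $A(-jd)$ and $B(-jd)$. Both have cohomology only in degree $j-1$, and the dimensions agree. So a general $\varphi:A\to B$ induces isomorphisms on the cohomology of all these twists.

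By Lemma \ref{lem:modules}(1), the direct images of the kernel and cokernel of $\varphi$ are Ulrich or zero. After twisting by $-d$, the cokernel has no sections and is a quotient of the globally generated sheaf $B(-d)$. So it is zero. Thus $\cE=f_*\ker\varphi$ is Ulrich of rank $r=r_0\delta$. It is the cone of $f_*A[-1]\to f_*B[-1]$, so each element of $\Hom(A,B)$ is a link from $\cE$ to itself.

\textit{Step 3: strong links.} Let $\cF$ be a nonzero subbundle and $\cG$ a nonzero quotient of $\cE$. We claim that the image of $\Hom(A,B)\to\Ext^1(\cF,\cG)$ has dimension at least $(d-1)/n!-O(1)$, uniformly in $\cF$ and $\cG$.

Choose $0\neq u\in H^0(\cF(-d+1))$; it lies in the kernel of $H^0(\varphi(-d+1))$. The space $H^1(\cG(-d-1))$ is a quotient of $H^1(\cE(-d-1))$, which is the cokernel of $H^0(\varphi(-d-1))$. Apply Corollary \ref{cor:maxrank}(1) at the twist $-d+1$ and Corollary \ref{cor:maxrank}(2) at the twist $-d-1$, with the same middle bundle $M(-d)$. The two subspaces cannot be orthogonal. So no nonzero functional on $H^1(\cG(-d-1))$ vanishes on all $\psi u$ with $\psi\in\Hom(A,B(-2))$.

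Hence the image of $\Hom(A,B(-2))$ in $\Ext^1(\cF,\cG(-2))$ has dimension at least $h^1(\cG(-d-1))\geq(d-1)/n!$. Now multiply twice by a general linear form. The kernel at each step is a quotient of the space of sections of $\cF^\vee\otimes\cG(-1)$ or $\cF^\vee\otimes\cG$ on a general hyperplane. Its dimension is $O(1)$ by Lemma \ref{lem:bounded}. This proves the claim.

The pairs $(\cF,\cG)$ form a variety of dimension at most $2r^2$. So for large $d$, a general element of $\Hom(A,B)$ has a strong class.

\textit{Step 4: stability.} Apply Proposition \ref{prop:cycle} to $m=\delta^3\geq8$ copies of $\cE$, with one fixed strong link $\eta_2=\dots=\eta_m$ and a general link $\eta_1$. Suppose that case (2) occurs, and let $\mathcal I$ be the image of $\varpi^{\lceil e/2\rceil}$. Its rank is between $mr/3$ and $mr/2$. Since subbundles are comparable with the filtration, $\mathcal I\subset\cW_2$, and the kernel of $\cW\to\mathcal I$ lies in $\cW_3$. So $\cW/\cW_3$, the extension defined by $\eta_1$, is a subquotient of $\cW_2$.

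This subquotient has rank $2r$, so it involves at most three consecutive steps of the filtration. It is therefore a subquotient of $\cW'=\cW_2/\cW_5$, a bundle of rank $3r$ that does not depend on $\eta_1$. Now consider the classes in $\Ext^1(\cE,\cE)$ whose middle term is a subquotient of $\cW'$. They are parametrized by flags $\cF_1\subset\cF_2\subset\cF_3\subset\cW'$ together with isomorphisms $\cF_2/\cF_1\cong\cE\cong\cF_3/\cF_2$. By Lemma \ref{lem:modules}(3) they form a set of dimension at most $29r^2$. By Step 3, a general $\eta_1$ avoids this set when $d$ is large.

So case (1) occurs. It gives a surjection $\tilde\varphi:A^m\to B^m$ such that $f_*\ker\tilde\varphi$ is stable and Ulrich of rank $\rho\delta^{k_0+4}$.

It remains to check (3). The kernel of $A^m\to(B^0)^m$ is locally a direct summand of $A^m$, of rank $mr_0$, and it surjects onto $T^m$. So the image of $\ker\tilde\varphi$ in $A^m|_Z$ has rank $m(r_0-\delta^n)>m\nu$. At most $m\nu$ summands of $A^m$ are different from $L$, so some projection to $L|_Z$ is nonzero.
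\end{proof}

\begin{theorem}\label{thm:main}
For every $n\geq3$ there is an integer $R(n)$ with the following property. For all $d\geq2$ and $r\geq R(n)$, there is a stable Ulrich bundle of rank $r$ on $(\PP^n,dH)$ if and only if $\rho(n,d)$ divides $r$.
\end{theorem}
\begin{proof}
The condition is necessary by \eqref{eq:hilbert}. Theorem \ref{thm:fixed} handles any finite set of degrees, so it suffices to find one bound that works for all large $d$.

Fix $X,h,h'$ as in Lemma \ref{lem:towers}, straight enough for Proposition \ref{prop:blocks}. Choose a finite map $f:X\to\PP^n$ given by $n+1$ sections of $\OO(h)$. Lift their restrictions to $Z$ to general sections of $\OO(h')$. These have no common zero, since $\OO(h')(-Z)$ is globally generated. So they define a finite map $f'$ with $f'|_Z=f|_Z$. Let $e$ be the degree of the hypersurface $f(Z)$. None of these choices depends on $d$.

For large $d$, Proposition \ref{prop:blocks} gives stable Ulrich bundles $\cE$ and $\cE'$ of ranks $\rho\delta^k$ and $\rho\delta'^{k'}$. Let $\cE_1$ and $\cE_2$ each be one of these two, and label the data defining them by the same indices. We construct a link from $\cE_1$ to $\cE_2$ with nonzero class.

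Since the two maps agree on $Z$, every $s\in\Hom(L_1|_Z,M_2|_Z)$ gives a link
\[
f_{1*}A_1\to f_*(L_1|_Z)\xrightarrow{\ s\ }f_*(M_2|_Z)\subset f_*T_2.
\]
Let $\bar s:\cE_1\to f_*T_2$ be its restriction. By Proposition \ref{prop:blocks}(3), the linear map $s\mapsto\bar s$ is injective. The two polarizations have the same first $n-1$ coordinates, and $L_1,M_2$ are near $\xi,\omega$. So the dimension of $\Hom(L_1|_Z,M_2|_Z)$ tends to infinity with $d$.

The class of the link is the pullback along $\bar s$ of
\[
0\to\cE_2\to f_{2*}\ker(A_2\to B_2^0)\to f_*T_2\to0.
\]
The middle term is torsion-free, and the quotient is killed by the equation of $f(Z)$. So the middle term embeds in $\cE_2(e)$. Therefore the maps $s$ with zero class form a space of dimension at most $\dim\Hom(\cE_1,\cE_2(e))$, which is bounded independently of $d$ by Lemma \ref{lem:bounded}. For large $d$ some link has nonzero class, and this class is strong because both bundles are stable.

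Now form a cycle of $a\geq1$ copies of $\cE$ followed by $b\geq1$ copies of $\cE'$. The two bundles have different ranks, so this word is not a proper power. Corollary \ref{cor:word} gives a stable Ulrich bundle of rank $\rho(a\delta^k+b\delta'^{k'})$. As $\delta$ and $\delta'$ are coprime, these numbers include every multiple of $\rho$ greater than $n!\,\delta^k\delta'^{k'}$. This bound depends only on $n$.
\end{proof}

For highly divisible degrees no lower bound on the rank is needed.

\begin{corollary}\label{cor:complete}
Let $n\geq3$, and suppose that every prime $p\leq n$ divides $d$. Then the ranks of stable Ulrich bundles on $(\PP^n,dH)$ are exactly the positive multiples of $n!$.
\end{corollary}
\begin{proof}
Here $\rho=n!$, and $d\geq6$ is even. By \cite[Theorem 6.1]{CG}, there is a stable Ulrich bundle of rank $2k$ on $(\PP^2,dH)$ for every $k\geq1$. Applying $\Phi$ to it $n-2$ times gives an Ulrich bundle of rank $k\,n!$, which is stable by Lemma \ref{lem:phi}.
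\end{proof}

\end{document}
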